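\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,top=20mm,bottom=20mm,textwidth=165mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{define}{Definition}[section]
\newtheorem{lemma}[define]{Lemma}
\newtheorem{proposition}[define]{Proposition}
\newtheorem{theorem}[define]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[define]{Remark}
\newtheorem{example}[define]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\red}{/\!\!/}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
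\newcommand{\sH}{\mathsf H}

\title{Correlation functions in the GKO coset decomposition\\ for $\asl(N)$: all rigid cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein, Feigin and Trufanov computed the three-point functions of the highest weight vectors in the Goddard--Kent--Olive decomposition for $\asl(2)$. We solve this problem for $\asl(N)$, for any $N$ and any number of points on the sphere, whenever the space of conformal blocks of generic scalar parabolic Verma modules is one-dimensional. The answer is a product of triangle functions over a finite set of real roots of a star-shaped Kac--Moody algebra. The case of two generic fields and one semi-degenerate field is the simplest example. For larger spaces of blocks the correlation functions are differential operators. We prove that these operators are covariant under Katz's middle convolution, and deduce the product formula from this.
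\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Coset construction}
The diagonal algebra $\asl(N)_{k+1}$ acts on the tensor product of an integrable module of level $1$ and a module of level $k$. The coset algebra of Goddard, Kent and Olive \cite{GKO} acts on the multiplicity spaces. If the second factor is a generic Verma module, the summands are labelled by a lattice, and each has a highest weight vector $u_\mu(\lambda)$.

For $N=2$, Bershtein, Feigin and Trufanov \cite[Theorem 4.5]{BFT} proved that the three-point function of these vectors is a product of four triangle functions divided by a product of three. Free field formulas for the vectors were found in \cite{HR,BFT}, and the corresponding ratio of structure constants was studied in \cite{JS}. We know of no such three-point formula for $N>2$.

In higher rank, three Verma modules have an infinite-dimensional space of conformal blocks. The correlation function of the vectors $u_\mu$ is then an operator from blocks of level $k$ to blocks of level $k+1$. It is a number when these spaces are one-dimensional, which happens for suitable parabolic Verma modules. We call such cases \emph{rigid}. Theorem~\ref{Th:main} computes the correlation function in all of them.

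\paragraph{Motivations}
These numbers are the coefficients in the relations between conformal blocks which the coset construction produces. For $N=2$ those are the blowup relations with a surface defect \cite{BFT}. The first case to consider for $N>2$ has two generic fields and one semi-degenerate field, as in the Fateev--Litvinov formula of Toda theory \cite{FL}. It is related to the hypergeometric equation of order $N$. Other rigid Fuchsian systems also occur in conformal field theory \cite{BHS}. Katz \cite{Katz} reduced every rigid system to rank one by middle convolutions, and Crawley-Boevey \cite{CB} interpreted the steps as reflections for a star-shaped quiver. We show that the same reflections act on coset correlation functions.

\paragraph{Results and plan of the paper}
Section~\ref{sec:prelim} describes conformal blocks and differential operators on flag varieties. The Fourier isomorphisms used there are of a known kind, see \cite{BK,BL}. We construct them in the form that we need.

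In Section~\ref{sec:coset} we attach a differential operator $\tau_\mu$ to the vector $u_\mu$ and find how it changes under Fourier and Schlesinger transformations. These operators are close in spirit to Kuroki's quantum tau functions \cite{Kuroki}. The classical Schlesinger transformations are described in \cite{JM}.

Section~\ref{sec:main} contains the two main results. Theorem~\ref{Th:main} is the product formula. Theorem~\ref{Th:refl} is the covariance of $\tau_\mu$ under reflections, and it needs no rigidity. The key step is Proposition~\ref{Prop:univ}: after normalization, $\tau_\mu$ comes from an element of a dual enveloping algebra which does not depend on $N$. The passage through an intermediate type of larger rank follows the classical construction of middle convolution \cite{DR}. Appendix~\ref{sec:roots} proves two identities for real roots.

The dependence on the weights $\lambda$ and on the level is completely explicit. The remaining numerical factor depends on the choice of frames and signs. We determine it through level one correlators and do not write it in closed form. Lie algebras other than $\fsl(N)$ are not treated.

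\section{$\asl(N)$ and conformal blocks}\label{sec:prelim}

\subsection{Types and roots}
Let $G=GL(N)$, $\g=\fsl(N)$ and $\kappa=k+N$. Fix distinct points $z_1,\dots,z_L\in\C$ on the sphere with coordinate $w$, and put $t_i=w-z_i$.

A \emph{type} of rank $N\ge1$ assigns to each $z_i$ a composition $(n_{i1},\dots,n_{ih_i})$ of $N$. Zero parts are allowed. Let $P_i\subset G$ be the corresponding block upper triangular subgroup, and let $X=\prod_i G/P_i$.

Consider the quiver with a central vertex $0$ and legs $(i,1)\to\dots\to(i,h_i-1)\to0$. Denote its simple roots by $\alpha_v$, its simple reflections by $s_v$ and its Cartan form by $(\,,)$. We identify the type with the vector
\begin{equation}
 \alpha=N\alpha_0+\sum_{i}\sum_{a<h_i}(n_{i1}+\dots+n_{ia})\alpha_{ia}.
\end{equation}
A point of $X$ gives a representation of the quiver of dimension $\alpha$. The reflection $s_{ia}$ exchanges two neighbouring parts. The reflection $s_0$ changes only the last parts and replaces $N$ by $M-N$, where $M=\sum_i(N-n_{ih_i})$.

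A \emph{weight} $\lambda=(\lambda_{ia})$ has one entry for each part. It pairs with the root lattice by
\begin{equation}
 \lambda\cdot\alpha_{ia}=\lambda_{ia}-\lambda_{i,a+1},\qquad
 \lambda\cdot\alpha_0=\sum_i\lambda_{ih_i},\qquad\text{so that}\quad
 \lambda\cdot\alpha=\sum_{i,a}n_{ia}\lambda_{ia}.
\end{equation}
The pairing is unchanged by a \emph{scalar shift} $\lambda_{ia}\mapsto\lambda_{ia}+c_i$ with $\sum c_i=0$. The reflections act on weights modulo scalar shifts, and we fix integral linear lifts of them. Put
\[
 \rho_{ia}=\frac12\Big(\sum_{b>a}n_{ib}-\sum_{b<a}n_{ib}\Big),\qquad
 \Lambda=\{\mu \text{ integral}:\ \mu\cdot\alpha=0\}.
\]
Throughout, $k$ and $\lambda$ are generic subject to $\lambda\cdot\alpha=0$. This condition puts no restriction on the $\fsl(N)$ weights.

\subsection{Modules and conformal blocks}
Let $M_\lambda$ be the tensor product over the points of the parabolic Verma modules over $\g$ induced from the characters $\lambda_i-\rho_i$. Let $\M_{\lambda,k}$ be the tensor product of the induced $\asl(N)_k$-modules, and let $1_\lambda$ be its highest weight vector.

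At level one we use the semi-infinite wedge space $\F$ of $\bigoplus_i\C^N((t_i))$. Its vacuum $v_0$ corresponds to $\bigoplus_i\C^N[[t_i]]$. At each point, $\F$ is a sum of integrable $\asl(N)_1$-modules. A central extension $\mathbb G$ of $\prod_iG((t_i))$ acts on $\F$. The matrices $t_i^{-E_{jj}}$ lift to the usual anticommuting shift operators. For $\mu\in\Lambda$ let $Q^\mu$ be the product of their powers, in a fixed order, which lifts $(t_i^{-\mu_i})$. The vectors $v_\mu=Q^\mu v_0$ are the extremal vectors. Up to adding a constant to each $\mu_i$, the condition $\mu\cdot\alpha=0$ is the level one fusion rule.

Let $G_{\rm out}$ and $\g_{\rm out}$ consist of the regular maps from $\mathbb P^1\setminus\{z_i\}$ to $G$ and $\g$. The level one conformal block is the functional $\theta$ on $\F$ attached to the space of $\C^N$-valued functions which are regular outside the $z_i$ and vanish at $\infty$. We normalize it by $\theta(v_0)=1$ and lift $G_{\rm out}$ to $\mathbb G$ so that it fixes $\theta$. For $g\in G^L$ the number $\theta(gv_\mu)$ is a finite determinant.

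A \emph{conformal block} of level $k$ at $g\in G^L$ is a functional on $\M_{\lambda,k}$ invariant under $g^{-1}\g_{\rm out}g$. A \emph{section} of $\mathcal L_\lambda$ is a local function $\psi$ on $G^L$ with $\psi(gb)=b^{\lambda-\rho}\psi(g)$ for $b\in\prod P_i$. The right derivatives of $\psi$ at $g$ define a functional on $M_\lambda$. By the Ward identities, it has a unique extension $\Psi_g$ to $\M_{\lambda,k}$ which is invariant under the elements of $g^{-1}\g_{\rm out}g$ vanishing at $\infty$. Thus conformal blocks are the same as formal sections at $g$ invariant under the diagonal left action of $\g$.

\begin{define}
A type with positive parts is \emph{rigid} if $\alpha=r\alpha'$, where $r\ge1$ and $\alpha'$ is a real Schur root. This means that $\alpha'$ is the dimension of a representation $E$ with $\operatorname{End}E=\C$ and $\operatorname{Ext}^1(E,E)=0$.
\end{define}
For $r=1$ the condition says that $PGL(N)$ has an open orbit on $X$ with trivial stabilizer.

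\begin{proposition}
Let the parts be positive and let $g$ be generic. The space of conformal blocks is one-dimensional if and only if the type is rigid.
\end{proposition}
\begin{proof}
If $X$ has no open orbit, there are non-constant invariant functions, so the dimension is $0$ or $\infty$. If it has one, the generic representation is $\bigoplus E_j^{\oplus r_j}$, where the $\dim E_j$ are linearly independent real Schur roots. An invariant section is then unique up to a factor. It exists if and only if $\lambda-\rho$ vanishes on the Lie algebra of the stabilizer, that is, $(\lambda-\rho)\cdot\dim E_j=0$ for all $j$. For generic $\lambda$ this means that there is only one $E_j$.
\end{proof}

\subsection{Differential operators}\label{ssec:diff}
Let $\A[\mu]$ be the space of global differential operators $\mathcal L_\lambda\to\mathcal L_{\lambda+\mu}$ which depend rationally on $\lambda$. These spaces form a graded algebra $\A$, and $U(\g)^{\otimes L}$ maps to $\A[0]$. The reduction
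\[
 \R_\alpha=\A\red\g,\qquad \R_\alpha[\mu]=(\A[\mu]/\A[\mu]\g)^{\g},
\]
acts on invariant sections. We identify weights which differ by a scalar shift, using multiplication by $\prod(\det g_i)^{c_i}$.

A \emph{cocycle} is a family of nonzero rational functions $b_\mu(\lambda)$, independent of $k$, with
\[
 b_{\mu+\nu}(\lambda)=b_\mu(\lambda+\nu)\,b_\nu(\lambda).
\]
Multiplication of each component by $b_\mu$ is an automorphism of $\A$ and of $\R_\alpha$.

We need a matrix model for $\A$. Consider one point and omit the index $i$. Mark one part by $*$, and let $M=N-n_*$. Let $\W$ be the Weyl algebra in $M$ vectors $q_j\in\C^N$, labelled by the unmarked indices $j$. It receives a homomorphism from $U(\gl(M))$:
\begin{equation}\label{eq:pi}
 \pi_N(E_{jl})=q_j\cdot\partial_{q_l}+\tfrac N2\delta_{jl}.
\end{equation}
The unmarked parts define a parabolic subalgebra $\p\subset\gl(M)$ and their own vector $\rho^-$. Put $\chi_a=\lambda_a-\lambda_*-\rho_a^-$. The component of degree $\mu$ of the algebra $\W\red\p$ consists of the $\p$-eigenvectors of weight $(\chi_a+\mu_a-\mu_*)$ in
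\[
 \mathcal N=\W/\W(\p-\chi).
\]

For $j$ before the marked part, let $q_j$ be the $j$-th column of $g$. For $j$ after it, let $p_j$ be the $j$-th row of $g^{-1}$, and let $\W$ act through $q_j\mapsto\partial_{p_j}$, $\partial_{q_j}\mapsto-p_j$. Up to a power of $\det g$, a section is a function $\psi(q,p)$ on the locus where the matrix product $pq$ vanishes. The distribution $\psi\,\delta(pq)$ is a $\p$-eigenvector of weight $\chi$.

\begin{lemma}\label{Lem:model}
This action identifies $\W\red\p$ with $\A$, wherever the marked part stands. In the computation of $\R_\alpha$, one may reduce by $\p$ and $\g$ simultaneously and discard the matrices $q,p$ which are not of maximal rank.
\end{lemma}
\begin{proof}
Suppose that $q$ or $p$ is not of maximal rank. The parabolic group brings a linear relation to the form $q_j=0$ or $p_j=0$. So the point is fixed by a one-parameter subgroup on which $\chi$ is generic. No nonzero $\chi$-equivariant $D$-module is supported on such points. Indeed, apply Kashiwara's theorem at a general point of the support of a coherent equivariant submodule: the subgroup would act on a nonzero fibre with a non-integral weight.

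Hence $\mathcal N$, and its quotient by any $\p$-invariant operators, is the direct image of its restriction to the locus of maximal rank. On that locus, Kashiwara's theorem for $\{pq=0\}$ and descent identify the eigenvectors with sections of the corresponding sheaf on $G/P$. Finally, the functor of global sections is exact for generically twisted $D$-modules on flag varieties \cite{BB}. So it commutes with the quotient by $\g$.
\end{proof}

Suppose that a part of size $n$ immediately precedes the marked part, of size $n'$. Exchanging them does not change $\W\red\p$. We obtain an isomorphism
\begin{equation}
 \sigma\colon\A\to\A'
\end{equation}
which is the identity on $U(\g)$. We use two properties.

\textbf{(F1)} \emph{The map $\sigma$ acts fibrewise.} Merge the two parts. Both flag varieties are Grassmannian bundles over the resulting flag variety. Trivialize them over its big cell by the opposite unipotent radical. A moved vector has components $(y,y',y'')$ before, inside and after the merged part. The distribution $\psi\,\delta(pq)$ is constant in $y$ and is a delta function in $y''$. The Fourier transform exchanges these two behaviours. So $\sigma$ is the identity along the cell and is the Fourier transform in $y'$ along the fibre.

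\textbf{(F2)} Suppose that there are only two parts, and let $m=\mu_1-\mu_2$. By the first fundamental theorem for $SL(n)$, the space $\A[\mu]$ is generated over $U(\g)$ by products of $m$ maximal minors of $q$, or of $-m$ maximal minors of $\partial_q$. These products span the irreducible module $V^*$, where $V$ has extremal weight $\mu$. It occurs in $\A[\mu]$ only once, since $\operatorname{Hom}_\g(M_{\lambda+\mu},V\otimes M_\lambda)$ embeds into the weight space $V[\mu]$. Therefore, \emph{for a Grassmannian, a graded automorphism of $\A$ which fixes $U(\g)$ and $\lambda$ is given by a cocycle.}

\section{Coset construction}\label{sec:coset}

\subsection{Highest weight vectors}
The module $\M_{\lambda,k}$ is irreducible and hence isomorphic to its contragredient. So the highest weight vectors of the diagonal algebras in $\F\otimes\M_{\lambda,k}$ correspond to the vectors of $\F$ which are highest for the Levi subalgebras. In particular, for $\mu\in\Lambda$ there is a unique highest weight vector
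\begin{equation}
 u_\mu(\lambda)=v_\mu\otimes1_\lambda+(\text{terms of lower weight in the second factor}).
\end{equation}
It is a tensor product of $L$ one-point vectors, and it generates a copy of $\M_{\lambda+\mu,k+1}$. It has the smallest energy in its multiplicity space, so it is primary for the coset algebra.

At one point, let $u[\gamma]$ be the term in which the affine weight of the second factor is lowered by $\gamma$. Let $\hat\lambda$ be the affine highest weight plus the affine Weyl vector. The Casimir operator of the second factor gives
\begin{equation}\label{eq:rec}
 \big(2(\hat\lambda,\gamma)-(\gamma,\gamma)\big)\,u[\gamma]=-2\sum_{\eta>0}(e_\eta\otimes f_\eta)\,u[\gamma-\eta].
\end{equation}
Here $e_\eta,f_\eta$ run over dual bases of the affine root spaces.

\begin{define}
The operator $\tau_\mu(\lambda)\colon\mathcal L_\lambda\to\mathcal L_{\lambda+\mu}$ is given by
\begin{equation}
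 (\tau_\mu\psi)(g)=\big((\theta\circ g)\otimes\Psi_g\big)\big(u_\mu(\lambda)\big).
\end{equation}
For a rigid type, fix a generic $g$ and let $\mathtt m_k$ be the conformal block with $\mathtt m_k(1_\lambda)=1$. The \emph{correlation function} of the highest weight vectors is
\begin{equation}
 C_\mu(\lambda,k)=\big((\theta\circ g)\otimes\mathtt m_k\big)\big(u_\mu(\lambda)\big).
\end{equation}
\end{define}

The operator $\tau_\mu$ is a $\g$-invariant element of $\A[\mu]$ with coefficients rational in $k$. It commutes with multiplication by any power of $\det g_i$. In the rigid case, let $\psi_\lambda$ be the invariant section with $\psi_\lambda(g)=1$. Then $\tau_\mu\psi_\lambda=C_\mu\psi_{\lambda+\mu}$.

\begin{lemma}\label{Lem:limit}
If $\mu_{i1}\ge\mu_{i2}\ge\cdots$ for all $i$, then $C_\mu(\lambda,k)\to\theta(gv_\mu)$ as $k\to\infty$.
\end{lemma}
\begin{proof}
The raising operators of $\g$ kill $v_\mu$. So by \eqref{eq:rec}, every correction term of $u_\mu$ has $l\ge1$ negative modes in the second factor, and its coefficient is $O(k^{-l})$. By the Ward identities, the value of $\mathtt m_k$ on such a term is $O(k^{l/2})$.
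\end{proof}

\subsection{Triangle functions}
For $m\in\mathbb Z$ put
\begin{gather}
 \sT_m(x;c)=\prod_{\substack{i\ge0,\ j\ge1\\ i+j\le-m}}(x+i\kappa-j+c)\prod_{\substack{i,j\ge1\\ i+j\le m}}(x-i\kappa+j-c),\\
 \sD^{n,n'}_m(x)=\prod_{l=1}^n\sT_m\Big(x;\,l-\frac{n+n'}2\Big),\qquad \sH^d_m(x)=\sD^{d,0}_m(x).
\end{gather}
The product $\sT_m$ has $m(m-1)/2$ factors. Comparing factors, we find
\begin{gather}
 \sD^{n,n'}_{1-m}(\kappa-x)=(-1)^{nm(m-1)/2}\,\sD^{n,n'}_m(x),\label{eq:rot}\\
 \sD^{n,n'}_m(x)=\sD^{n',n}_m(x)\,\sH^{n-n'}_m(x)\qquad(n\ge n'),\label{eq:DH}\\
 \sH^d_{-m}(-x)=(-1)^{dm(m+1)/2}\,\sH^d_m(x)\prod_{l=1}^d\frac{\Gamma(x+m+l-d/2)}{\Gamma(x+l-d/2)}.\label{eq:flip}
\end{gather}
The last product is a cocycle. We normalize the operators by
\begin{equation}
 \hat\tau_\mu(\lambda)=\tau_\mu(\lambda)\prod_i\prod_{a<b}\sD^{n_{ia},n_{ib}}_{\mu_{ia}-\mu_{ib}}(\lambda_{ia}-\lambda_{ib}).
\end{equation}

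A function $c\colon\Lambda\to\C^\times$ is \emph{elementary} if $c(\mu+\nu)/c(\mu)c(\nu)$ is multiplicative in $\mu$ and in $\nu$. Equivalently, $c$ is the exponential of a quadratic polynomial without constant term. Such a function is determined by its values in any open cone. The sign $\doteq$ means equality up to an elementary function of $\mu$ which does not depend on $\lambda$ or $k$. For example, reordering the factors of $Q^\mu$ produces an elementary sign.

\subsection{Fourier transformation}
When parts are moved, the basis vectors of $\C^N$ keep their names and their weights.

\begin{lemma}\label{Lem:Fourier}
At some point, let a part $a$ of size $n$ immediately precede the marked part, of size $n'$. Put $x=\lambda_a-\lambda_*$ and $m=\mu_a-\mu_*$. Let $\tau'_\mu$ be the operator for the type in which these parts are exchanged. Then
\begin{equation}\label{eq:Fourier}
 \sD^{n,n'}_m(x)\,\sigma(\tau_\mu)=(-1)^{nm(m-1)/2}\,\sD^{n,n'}_{-m}(-x)\,\tau'_\mu .
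\end{equation}
If $n'=0$, then $\A'=\A$, and \eqref{eq:Fourier} holds with any element of $\A[\mu]$ in place of both $\tau_\mu$ and $\tau'_\mu$.
\end{lemma}
\begin{proof}
Write $\M_{\lambda,k}=U_-\otimes M_\lambda$, where $U_-$ is generated by the negative modes. The vector $u_\mu$ defines a homomorphism $M_{\lambda+\mu}\to\F\otimes U_-\otimes M_\lambda$. Equivalently, it defines an invariant element $\mathbf u\in\F\otimes U_-\otimes\A[\mu]$.

The condition that the positive modes kill $u_\mu$ involves only multiplication of the last factor by $U(\g)^{\otimes L}$. So does the formula which produces $\tau_\mu$ from $\mathbf u$ by the Ward identities. Neither depends on the type. By uniqueness, $\sigma(\mathbf u)$ is a multiple of $\mathbf u'$, and $\sigma(\tau_\mu)$ is the same multiple of $\tau'_\mu$.

To find the multiple we compare leading coefficients. Let $\psi^0$ be the section which is invariant under the opposite unipotent radical and equals $1$ at $g=1$. The leading coefficient of $\mathbf u$ is the component of $(\mathbf u\psi^0)(1)$ along $v_\mu\otimes1$. The section $\psi^0$ is constant along the big cell in (F1). So only the operator induced on the Grassmannian fibre over $1$ matters.

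Let a bar denote the principal $n\times n$ submatrix belonging to the part $a$. On the fibre, $\psi^0$ equals $(\det\bar q)^{x-(n+n')/2}$ for the first type and $(\det\bar p)^{-x-(n+n')/2}$ for the second. By equivariance and (F2), the required component of the induced operator is a multiple of $(\det\bar q)^m$ or of $(\det\bar\partial_q)^{-m}$. Cayley's identity reads
\[
 \det\bar\partial_q\,(\det\bar q)^s=s(s+1)\cdots(s+n-1)(\det\bar q)^{s-1}.
\]
It shows that $(\det\bar\partial_q)^j$ has leading coefficient $K_j(x)=\prod_{l=1}^n\prod_{e=1}^j\big(x-e+l-\frac{n+n'}2\big)$. Hence the multiple is $K_m(-x)$ for $m\ge0$ and $(-1)^{nm}/K_{-m}(x)$ for $m<0$.

The products $K$ are exactly the factors in \eqref{eq:Fourier} which do not contain $\kappa$. The other factors agree on the two sides up to the sign $(-1)^{n|m|(|m|-1)/2}$. This proves \eqref{eq:Fourier}. If $n'=0$, the fibre is a point, and the computation applies to every element.
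\end{proof}

Suppose that parts are marked at some points. We denote by $\tau^*_\mu$ the operator $\tau_\mu$ multiplied, for each of these points, by
\begin{equation}\label{eq:star}
 \prod_{a<*}\sD^{n_a,n_*}_{\mu_a-\mu_*}(\lambda_a-\lambda_*)\prod_{a>*}\sD^{n_a,n_*}_{\mu_*-\mu_a}(\lambda_*-\lambda_a).
\end{equation}
As an element of $\W\red\p$, it does not depend on the positions of the marked parts, up to the signs in \eqref{eq:Fourier}.

\subsection{Schlesinger transformation}
Let $\varpi\in\Lambda$ have the following form. At each point it equals either $1$ on several first parts, or $-1$ on several last parts, and it vanishes on the remaining parts. Define the primed type by moving the parts with $\varpi\ne0$ to the other end. Let
\[
 \mu=\mu'+\varpi,\qquad\lambda-\rho=\lambda'-\rho'+k\varpi,\qquad Q^\varpi v_{\mu'}=\epsilon\,v_\mu .
\]
Then $\lambda=\lambda'+\kappa\varpi$, up to a constant at each point. The sign $\epsilon$ is a constant times a character of $\mu'$.

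\begin{lemma}\label{Lem:Schl}
Let $R\in G_{\rm out}$ depend rationally on $g$, with $R(\infty)=1$. Suppose that each $Rg_it_i^{-\varpi_i}$ is regular and invertible at $t_i=0$, with value $g'_i$. Put $(\mathsf S_k\psi')(g)=\theta(gv_\varpi)^k\,\psi'(g')$. Then
\begin{equation}
 \tau_\mu(\lambda)\,\mathsf S_k=\epsilon\,\mathsf S_{k+1}\,\tau'_{\mu'}(\lambda').
\end{equation}
The condition $\lambda\cdot\alpha=0$ is not needed here.
\end{lemma}
\begin{proof}
By rationality we may take $k$ and $\lambda'-\rho'$ integral. An element $\hat g\in\mathbb G$ with $\theta(\hat gv_0)\ne0$ has, modulo the centre, a Birkhoff factorization $\hat g=\hat g_-\hat g_+$. Here $\hat g_-\in G_{\rm out}$, $\hat g_-(\infty)=1$ and $\hat g_+\in\prod G[[t_i]]$. Extend $\psi'$ by
\[
 \Psi'(\hat g)=\theta(\hat gv_0)^k\,\psi'(\hat g_+(0)).
\]
This is the unique extension of level $k$ which is left invariant under the elements $\hat g_-$ and right equivariant under the parahoric subgroups. Its right derivatives at $g\in G^L$ give $\Psi'_g$.

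Write $u'_{\mu'}=\sum w_j\otimes y_j1_{\lambda'}$, and let the $y_j$ act by right derivatives. The function $\sum\theta(\hat gw_j)(y_j\Psi')(\hat g)$ has the same invariance properties at level $k+1$. So it is the extension of $\tau'_{\mu'}\psi'$.

Conjugation by $Q^\varpi$ takes the primed parahoric subgroups to the unprimed ones. Hence $\Psi'(\hat gQ^\varpi)$ is the extension of $\mathsf S_k\psi'$. By uniqueness, the same operation takes $u'_{\mu'}$ to $\epsilon u_\mu$. It remains to evaluate the extension of $\tau'_{\mu'}\psi'$ at $gQ^\varpi$.
\end{proof}

For the scalar matrix $R=(w-z_i)/(w-z_j)$, the lemma says that a unit scalar shift of $\mu$ multiplies $\tau_\mu$ by a constant times a character of $\mu$. Hence \emph{a scalar shift which is linear in $\mu$ changes $\tau_\mu$ by an elementary factor.}

\section{Matrix elements}\label{sec:main}

\subsection{Main Theorem}
For a rigid type $\alpha=r\alpha'$, define a finite set of real roots and a cone by
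\begin{gather}
 \Delta=\{\beta>0:\ s_{\alpha'}\beta<0,\ \ \rho\cdot\beta>0\},\\
 \Sigma=\{\mu\in\Lambda:\ \mu_{i1}\ge\mu_{i2}\ge\cdots\text{ for all }i,\ \ \mu\cdot\beta\ge0\text{ for all }\beta\in\Delta\}.
\end{gather}
The vector $\rho$ satisfies these inequalities strictly, so $\Sigma$ contains all lattice points of an open cone. Put $\mathsf G(j)=1!\,2!\cdots(j-1)!$, with $\mathsf G(0)=\mathsf G(1)=1$.

\begin{theorem}\label{Th:main}
For every rigid type and every $\mu\in\Lambda$,
\begin{equation}\label{eq:main}
 C_\mu(\lambda,k)=c(\mu)\,
 \frac{\displaystyle\prod_{\beta\in\Delta}\sH^{(\alpha,\beta)}_{\mu\cdot\beta}(\lambda\cdot\beta)}
 {\displaystyle\prod_i\prod_{a<b}\sD^{n_{ia},n_{ib}}_{\mu_{ia}-\mu_{ib}}(\lambda_{ia}-\lambda_{ib})}.
\end{equation}
The nonzero number $c(\mu)$ does not depend on $\lambda$ or $k$. The function $c$ is the unique elementary function such that, for $\mu\in\Sigma$,
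\begin{equation}\label{eq:cone}
 \theta(gv_\mu)=c(\mu)\,\frac{\prod_{\beta\in\Delta}\mathsf G(\mu\cdot\beta)^{(\alpha,\beta)}}{\prod_i\prod_{a<b}\mathsf G(\mu_{ia}-\mu_{ib})^{n_{ia}}}.
\end{equation}
\end{theorem}

We derive this from a statement about arbitrary types, proved in Sections~\ref{ssec:univ} and~\ref{ssec:refl}.

\begin{theorem}\label{Th:refl}
Let $\alpha$ and $s_v\alpha$ be types, and let $d=(\alpha,\alpha_v)\ge0$. There is an isomorphism of graded algebras $\sigma_v\colon\R_\alpha\to\R_{s_v\alpha}$, independent of $k$ and acting on weights by $s_v$, such that
\begin{equation}\label{eq:refl}
 \sigma_v\big(\hat\tau_\mu(\lambda)\big)\doteq\sH^d_{\mu\cdot\alpha_v}(\lambda\cdot\alpha_v)\;\hat\tau_{s_v\mu}(s_v\lambda).
\end{equation}
Both sides are taken at the same value of $\kappa$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
We first reduce $\alpha'$ to $\alpha_0$ by reflections $s_{v_1},s_{v_2},\dots$, each of which lowers the height. When the rank is $1$, we use only reflections on the legs. The rank stays positive: a root of rank $0$ is supported on one leg, and its image under $s_0$ has rank at most $1$. The parts stay non-negative: otherwise a permutation of the parts would give a root with coefficients of both signs. So Theorem~\ref{Th:refl} applies to each step for $\alpha=r\alpha'$. Put
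\begin{equation}\label{eq:beta}
 \beta_j=s_{v_1}\cdots s_{v_{j-1}}\alpha_{v_j},\qquad d_j=(\alpha,\beta_j)>0.
\end{equation}

For the final type $r\alpha_0$, the variety $X$ is a point. Each component of $\R$ is spanned by an element $e_\mu$ which only shifts the weights, and $e_\mu e_\nu=e_{\mu+\nu}$. The statement after Lemma~\ref{Lem:Schl} gives $\hat\tau_\mu\doteq e_\mu$. Transporting the $e_\mu$ back to $\R_\alpha$, we obtain
\[
 \hat\tau_\mu\doteq\prod_j\sH^{d_j}_{\mu\cdot\beta_j}(\lambda\cdot\beta_j)\;e_\mu .
\]
We have $e_\mu\psi_\lambda=b_\mu(\lambda)\psi_{\lambda+\mu}$, where $b$ is a cocycle.

By Lemma~\ref{Lem:roots}(a), the roots of $\Delta$ are the $\pm\beta_j$ modulo $\alpha'$, with the same numbers $d_j$. By \eqref{eq:flip}, changing the sign of $\beta_j$ costs a cocycle and an elementary sign. Therefore
\[
 C_\mu=c_1(\mu)\,b_\mu(\lambda)\,\Pi_\mu,
\]
where $\Pi_\mu$ is the fraction in \eqref{eq:main}, $c_1$ is elementary and $b$ is a new cocycle.

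Let $\mu\in\Sigma$ and $k\to\infty$. For $m\ge0$ we have $\sT_m(x;c)\sim(-\kappa)^{m(m-1)/2}\mathsf G(m)$. The powers of $-\kappa$ in $\Pi_\mu$ cancel by Lemma~\ref{Lem:roots}(b). So $\Pi_\mu$ tends to the fraction in \eqref{eq:cone}. By Lemma~\ref{Lem:limit}, $b_\mu$ is then independent of $\lambda$.

The $\mu$ with this property form a subgroup, and $\Sigma$ generates $\Lambda$. Hence $b$ is a character. This proves \eqref{eq:main} and \eqref{eq:cone} with $c=c_1b$.
\end{proof}

\begin{example}[Two generic fields and a semi-degenerate field]\label{Ex:hyp}
Take three points with compositions $(1^N)$, $(1^N)$, $(1,N-1)$. This type is rigid: the stabilizer of two generic full flags in $PGL(N)$ is a torus, which has an open free orbit on $\mathbb P^{N-1}$.

There are $N^2$ roots $\beta_{ab}$ of rank one with
\[
 x_{ab}:=\lambda\cdot\beta_{ab}=\lambda_{1a}+\lambda_{2b}+\lambda_{32},\qquad
 m_{ab}:=\mu\cdot\beta_{ab}=\mu_{1a}+\mu_{2b}+\mu_{32}.
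\]
They satisfy $(\alpha,\beta_{ab})=1$ and $\rho\cdot\beta_{ab}=N+\frac12-a-b$. Since $\sum d_j=\operatorname{ht}\alpha-1=N^2$, the set $\Delta$ consists of one root from each pair $\{\beta_{ab},\alpha-\beta_{ab}\}$. Thus
\begin{equation}\label{eq:hyp}
 C_\mu=c(\mu)\,\frac{\displaystyle\prod_{a+b\le N}\sT_{m_{ab}}\big(x_{ab};\tfrac12\big)\prod_{a+b>N}\sT_{-m_{ab}}\big(-x_{ab};\tfrac12\big)}
 {\displaystyle\sT_{\mu_{31}-\mu_{32}}\big(\lambda_{31}-\lambda_{32};1-\tfrac N2\big)\prod_{i=1,2}\ \prod_{a<b}\sT_{\mu_{ia}-\mu_{ib}}(\lambda_{ia}-\lambda_{ib};0)}.
\end{equation}
\end{example}

\begin{example}[$N=2$]
Put $x_i=\lambda_{i1}-\lambda_{i2}$ and $m_i=\mu_{i1}-\mu_{i2}$. In the notation of \cite{BFT}, these are $\lambda+1,\nu+1,\mu+1$ and $2l,2n,2m$. Let $\mathtt t_j(y)$ denote $(-\kappa)^{j(j+1)/2}\,\mathtt t_j^{1,-1/\kappa}(-y/\kappa)$, with the triangle function of that paper. Then $\sT_m(x;\frac12)=\mathtt t_{-m}(x-\frac12)$. So the numerator of \eqref{eq:hyp} consists of the four functions in \cite[Theorem 4.5]{BFT}.

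By the norm formula of \cite[Section 3.4]{BFT}, the vectors used there are $\tilde u=u\,\sT_m(x;0)/\mathtt t_{-m}(x)$. Hence the denominators agree as well. The fraction in \eqref{eq:cone} is in this case MacMahon's number of plane partitions in a box.
\end{example}

\begin{example}
Other rigid types are $(1^{2h})$, $(h,h-1,1)$, $(h,h)$ in rank $2h$, see \cite{MWZ}, and $N+1$ points with composition $(1,N-1)$. For $h\ge2$ the first has no semi-degenerate field.
\end{example}

\begin{remark}[Higher levels]
Suppose that $\mu^{(1)},\dots,\mu^{(l)}\in\Lambda$ lie, at each point, in a common closed alcove. Then $\bigotimes_jv_{\mu^{(j)}}$ is an extremal vector of level $l$, and its weight has multiplicity one. So the highest weight vector with this leading term is obtained by iterating the level one construction. Its correlation function with respect to $\theta^{\otimes l}\otimes\mathtt m_k$ is
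\[
 \prod_{j=1}^lC_{\mu^{(j)}}\big(\lambda+\mu^{(1)}+\dots+\mu^{(j-1)},\,k+j-1\big).
\]
\end{remark}

\subsection{Independence of the rank}\label{ssec:univ}
Mark the last part at every point. Fix the unmarked parts, let $M_i$ be their sum at $z_i$, and put $M=\sum M_i$. We let the rank $N\ge\max M_i$ vary, keeping $\kappa$ fixed. Now $\W$ is the Weyl algebra in all $M$ vectors, and $\p\subset\bigoplus\gl(M_i)\subset\gl(M)$ is the sum of the parabolic subalgebras. Formula \eqref{eq:pi} defines $\pi_N$ on $U(\gl(M))$.

\begin{proposition}\label{Prop:univ}
Suppose that at least two of the $M_i$ are nonzero and that $\mu_{i*}=0$ for all $i$. Then there is an element $\mathcal T_\mu\in U(\fsl(M))$ such that
\[
 \tau^*_\mu=\pi_N(\mathcal T_\mu)\quad\text{for all }N.
\]
Its coefficients are rational functions of $\kappa$ and of the differences of the numbers $\lambda_{ia}-\lambda_{i*}$.
\end{proposition}

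\begin{proof}
Call an element of $U(\fsl(M))$ with such coefficients \emph{universal}. Call $\mu$ \emph{good} if the statement holds for it. The weight $0$ is good.

Put $\mathcal V=U(\gl(M))/U(\gl(M))(\p-\chi)$. As an $\fsl(M)$-module it is induced from $\p\cap\fsl(M)$, so it depends only on the differences of the entries of $\chi$. For $N\ge M$ and every $\chi$, the map $\pi_N\colon\mathcal V\to\mathcal N$ is injective, because $GL(M)$ acts freely on matrices of rank $M$.

In Steps 1--3 we assume that all unmarked parts are equal to $1$. Then $\mu$ is an element of the root lattice of $\fsl(M)$.

\textbf{Step 1.} \emph{Let $E$ be a root vector which acts injectively on $\mathcal N$ for all $N$. Suppose that $\pi_N(E)^j\tau^*_\mu=\pi_N(\mathcal T)$ for all $N$, with $\mathcal T$ universal. Then $\mu$ is good.}

For $N=M$, lift $\tau_\mu^*$ to a $GL(N)$-invariant element of $\W$. By the first fundamental theorem, $\tau^*_\mu=\pi_M(\mathcal T')$ for some $\mathcal T'\in\mathcal V$. Injectivity gives $E^j\mathcal T'=\mathcal T$ in $\mathcal V$. In our applications $E\notin\p$, so $E$ acts injectively on $\mathcal V$. The unique solution $\mathcal T'$ of this linear equation is therefore universal. For arbitrary $N$ we can now cancel $\pi_N(E)^j$.

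\textbf{Step 2.} \emph{Let $s$ transpose two neighbouring unmarked indices $a,a+1$ at one point. If $\mu$ is good, then so is $s\mu$.}

Put $f=E_{a+1,a}$ and $m=\mu_a-\mu_{a+1}$. Let $x=\lambda_a-\lambda_{a+1}$ be a large positive integer. The vector $f^x1_\lambda$ generates a submodule $\M_{s\lambda,k}$, and
\[
 f^{x+m}u_\mu(\lambda)=A(x)\,u_{s\mu}(s\lambda).
\]
Here $A$ is a nonzero rational function. It is the dynamical Weyl group coefficient of the $\fsl(2)$-module generated by $v_\mu$ \cite[Section 2]{EV}, so it does not depend on $N$.

On sections this reads $\pi_N(f)^{x+m}\tau^*_\mu=A\,\tau^*_{s\mu}\,\pi_N(f)^x$. For large fixed $j$, the expression $f^{j+x+m}\mathcal T_\mu f^{-x}$ lies in $U(\fsl(M))$ and is universal, since $\operatorname{ad}f$ is locally nilpotent. Cancelling the nonzero differential operator $\pi_N(f)^x$, we get
\[
 \pi_N(f)^j\,\tau^*_{s\mu}=\pi_N\big(A^{-1}f^{j+x+m}\mathcal T_\mu f^{-x}\big).
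\]
By rationality this holds for all $x$. The vector field $\pi_N(f)$ is not tangent to the orbits of $\p$, so it acts injectively on $\mathcal N$. Step 1 applies.

\textbf{Step 3.} \emph{Let $i\ne j$, let $a$ be the last unmarked index at $z_i$, and let $b$ be the first one at $z_j$. If $\mu'$ is good, then so is $\mu=\mu'+e_a-e_b$, for the order in which $a$ is first and $b$ is last.}

Use Lemma~\ref{Lem:Fourier} to put $a$ behind the marked part in the primed type, and $b$ behind the marked part in the unprimed type. We apply Lemma~\ref{Lem:Schl} with $\varpi=e_a-e_b$ and omit the powers of $\det g_l$. By \eqref{eq:rot}, the factors \eqref{eq:star} for the two types agree up to a sign independent of $N$.

Write $q=q_a$, $p=p_b$ and $\xi=pq$. Then
\[
 R(w)=1+\frac{z_j-z_i}{w-z_j}\,\frac{qp}{\xi},\qquad\theta(gv_\varpi)=\pm\frac{\xi}{z_i-z_j},\qquad
 p'_a=\frac{z_i-z_j}{\xi}\,p,\qquad q'_b=\frac{z_j-z_i}{\xi}\,q.
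\]
For $l\ne a,b$ write $q_l=q_l^\perp+y_lq$, where $pq_l^\perp=0$. Let $I$ and $J$ be the sets of such indices at $z_i$ and at $z_j$. For $l\in I\cup J$ we have $q'_l=q^\perp_l$. For an index $l$ at another point $z$ we have
\[
 q'_l=q_l^\perp+c_ly_lq,\qquad c_l=\frac{z-z_i}{z-z_j}.
\]

Identify the primed variables $p'_a,q'_b$ with $p,q$. The two actions of $\gl(M)$ then differ by the transposition of $a$ and $b$. The primed and unprimed distributions have the form
\[
 \phi'\prod_{l\in I}\delta(y_l)\qquad\text{and}\qquad\phi\prod_{l\in J}\delta(y_l),
\]
where $\phi'$ and $\phi$ do not depend on $y_l$ for $l\in I\cup J$. The section $\psi'$ has degree $-\chi'_a+M_i-1-N/2$ in $p'_a$ and degree $\chi'_b-N/2$ in $q'_b$. Also $\delta(pq_l)=\xi^{-1}\delta(y_l)$. Hence $\mathsf S_k$ is given by
\begin{equation}\label{eq:S}
 \phi=\mathrm{const}\cdot\xi^{e}\,\phi'(p,q,q^\perp,c_ly_l),\qquad e=\kappa+\chi'_a-\chi'_b-M_j+1 .
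\end{equation}
Note that $N$ enters $e$ only through $\kappa$. When $(k,\lambda')$ is replaced by $(k+1,\lambda'+\mu')$, the exponent grows by $e_1=1+\mu'_a-\mu'_b$. The constant is multiplied by $\pm(z_i-z_j)^{-e_1}$, with a sign independent of $N$.

All operations in \eqref{eq:S} can be expressed in $U(\fsl(M))[E_{ab}^{-1}]$, because
\[
 \xi=-E_{ab},\qquad y_l=E_{lb}E_{ab}^{-1},\qquad\partial_{y_l}=E_{al}.
\]
The elements $y_l,\partial_{y_l}$ generate a Weyl algebra, and their adjoint actions are locally nilpotent. So the localized algebra is the tensor product of this Weyl algebra and its centralizer. The centralizer acts only on the variables $p,q,q^\perp$.

Reduce the universal element for $\mu'$ modulo the left ideal generated by $y_l$ for $l\in I$ and $\partial_{y_l}$ for $l\in J$. It preserves the form of the primed distributions. So it acts on $\phi'$ through its term $\mathcal T_0$ which contains no $y_l,\partial_{y_l}$ with $l\in I\cup J$. Let $\mathcal T_1$ be obtained from $\mathcal T_0$ by $y_l\mapsto c_ly_l$, $\partial_{y_l}\mapsto c_l^{-1}\partial_{y_l}$. Lemma~\ref{Lem:Schl} gives
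\[
 \tau^*_\mu=\pm(z_i-z_j)^{-e_1}\,\pi_N\big(\xi^{e+e_1}\,\mathcal T_1\,\xi^{-e}\big).
\]
The element in brackets is polynomial in $e$. It becomes universal after left multiplication by a power of $E_{ab}$. Multiplication by $\xi$ is injective on $\mathcal N$, so Step 1 applies.

By Steps 2 and 3, we may add to a good weight any $e_a-e_b$ with $a,b$ at different points. These vectors generate the root lattice. So all $\mu$ are good.

\textbf{Step 4.} \emph{Arbitrary unmarked parts.} Refine them into parts equal to $1$, and specialize the refined weight so that $\lambda-\rho$ is the given one.

The coefficient on the left of \eqref{eq:rec} can vanish only if $\gamma$ lies in the root lattice of the original Levi subalgebra. Such a $\gamma\ne0$ is orthogonal to $\mu$, so $|\mu+\gamma|^2>|\mu|^2$. Then $\F$ has no vector of weight $\mu+\gamma$ with the energy of $v_\mu$, and $u[\gamma]=0$. Hence the refined vector $u_\mu$ is regular under the specialization. It maps to the original vector $u_\mu$.

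The class of $\mathcal T_\mu$ in $\mathcal V$ is also regular, since $\pi_M\colon\mathcal V\to\mathcal N$ is injective for every $\chi$. Finally, the $n$ factors $\sD^{1,n_*}$ belonging to a part of size $n$ multiply to $\sD^{n,n_*}$. So the specialization of $\mathcal T_\mu$ has the required properties.
\end{proof}

\subsection{Reflections}\label{ssec:refl}

\begin{proof}[Proof of Theorem~\ref{Th:refl}]
Let $v=(i,a)$ be a vertex on a leg, so that $d=n_{ia}-n_{i,a+1}$. Mark the part $a+1$. Lemma~\ref{Lem:Fourier} and \eqref{eq:DH} give \eqref{eq:refl} for $\sigma$, with $\sH^d_{-m}(-x)$ in place of $\sH^d_m(x)$. By \eqref{eq:flip}, it is enough to correct $\sigma$ by a cocycle.

Now let $v=0$. Mark the last parts and put
\[
 N'=M-N,\qquad d=N-N',\qquad x=\lambda\cdot\alpha_0,\qquad m=\mu\cdot\alpha_0 .
\]
Let $\B$ be the algebra $\A$ of the Grassmannian of $N$-planes in $\C^M$, with weight difference $x$ and degree $m$. Apply Lemma~\ref{Lem:model} to the \emph{rows} of the matrix $q$. Together with $\sigma$, it identifies with $\B$ both the reduction of $\W$ by $\gl(N)$ in rank $N$ and its reduction by $\gl(N')$ in rank $N'$. Therefore
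\[
 \R_\alpha=\B\red\p=\R_{s_0\alpha}.
\]

We compare the two operators through an intermediate type $\tilde\alpha$ of rank $M$. It has the same unmarked parts at $z_1,\dots,z_L$, and the composition $(N,N')$ at a new point $z_0$. Give its weights the values $(\ell_1,\ell_2)$ and $(m_1,m_2)$ at $z_0$, where
\[
 \ell_1-\ell_2=x,\qquad m_1-m_2=m .
\]
At the other points give them the value $0$ on the marked parts, and the values $\lambda_{ia}-\lambda_{i*}-\ell_2$ and $\mu_{ia}-\mu_{i*}-m_2$ on the unmarked parts.

The matrix $q$ of unmarked columns at $z_1,\dots,z_L$ is now square. If we set $g_0=1$, its rows form the matrix model of the composition $(N',N,0)$ with weight $(-\ell_2,-\ell_1,0)$. By Lemma~\ref{Lem:model} we may discard the locus $\det q=0$. Up to a power of $\det g_0$, invariant sections then have the form $(\det q)^{-M/2}\phi(q^{-1}g_0)$. This gives a map $\iota_q$ from each component of $\R_{\tilde\alpha}$ to $\B\red\p$, with $\ell_2$ as an extra parameter. Put
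\begin{equation}
 Y_{m_1,m_2}(\ell_1,\ell_2)=\frac{\iota_q(\hat\tau^{\tilde\alpha})}{\sH^N_{-m_1}(-\ell_1)\,\sH^{N'}_{-m_2}(-\ell_2)}.
\end{equation}

\textbf{Step 1.} \emph{There are cocycles $b_m(x;\ell_2)$ and $b'_m(x;\ell_1)$ in $x$, rational in their second arguments, such that}
\begin{equation}\label{eq:ends}
 Y_{m,0}\doteq b_m(x;\ell_2)\,\hat\tau_\mu(\lambda),\qquad
 Y_{0,-m}\doteq b'_m(x;\ell_1)\,\sH^d_m(x)\,\hat\tau_{s_0\mu}(s_0\lambda).
\end{equation}

Add to $\alpha$ the point $z_0$ with composition $(N,0)$ and weights $(0,-\ell_1)$, $(0,-m)$. This inserts the vacuum. So $\tau_\mu$ is unchanged, and $\hat\tau_\mu$ is multiplied by $\sH^N_m(\ell_1)$. The entries of $\mu$ on the last parts now add up to zero, so a scalar shift makes them all zero.

Mark the last part at $z_0$ as well. The new type and $\tilde\alpha$, with $m_2=0$, have the same unmarked parts, of total size $M+N$. They have the same $\mu$ and the same differences of weights. By Proposition~\ref{Prop:univ}, their operators $\tau^*$ come from one element of $U(\fsl(M+N))$. The remaining factors of $\hat\tau$ are also equal.

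The reductions of the two Weyl algebras by $\gl(N)$ and $\gl(M)$ consist of operators on two dual Grassmannians of an $(M+N)$-dimensional space. Their weight differences are $\ell_2$ and $-\ell_2$. So $\sigma$ identifies them, compatibly with $U(\fsl(M+N))$. Reduce further by the algebra $\gl(N)$ attached to $z_0$. We obtain an automorphism of $\B$, depending on $\ell_2$, which fixes $U(\fsl(M))$. By (F2) it is a cocycle. Together with \eqref{eq:flip}, this gives the first relation.

For the second relation, first exchange the two parts at $z_0$, using the case of a leg. This produces the factor $\sH^d_m(x)$. Then repeat the argument in rank $N'$. The exchange is also defined before the reduction by $\p$ and fixes $U(\fsl(M))$, so (F2) applies again.

\textbf{Step 2.} \emph{Up to a constant times a character of $(\mu,m_2)$,}
\begin{equation}\label{eq:shift}
 Y_{m_1-1,m_2-1}(\ell_1-\kappa,\ell_2-\kappa)=Y_{m_1,m_2}(\ell_1,\ell_2).
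\end{equation}

In this step $\tau^*$ includes the factors \eqref{eq:star} at $z_1,\dots,z_L$ only. The other factors of $\hat\tau$ are the same on both sides of \eqref{eq:shift}.

Move the marked parts at $z_1,\dots,z_L$ to the front. This is the Fourier transform in all entries of $q$. Invariant sections become $(\det p)^{-M/2}\phi(pg_0)$, which gives a second map $\iota_p$ to $\B\red\p$. In terms of rows, the same Fourier transform moves the zero part of $(N',N,0)$ to the front. So the last assertion of Lemma~\ref{Lem:Fourier} gives
\begin{equation}\label{eq:iota}
 \iota_p=\pm\frac{\sH^N_{m_1}(\ell_1)\,\sH^{N'}_{m_2}(\ell_2)}{\sH^N_{-m_1}(-\ell_1)\,\sH^{N'}_{-m_2}(-\ell_2)}\;\iota_q .
\end{equation}

Apply Lemma~\ref{Lem:Schl} with $\varpi=1$ on the unmarked parts at $z_1,\dots,z_L$ and $\varpi=-1$ on both parts at $z_0$. The primed type has its marked parts in front. Let $Z$ be the diagonal $M\times M$ matrix with entry $z_i$ at the unmarked indices of $z_i$. Then
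\[
 R(w)=q\,\frac{w-Z}{w-z_0}\,q^{-1},\qquad p'=(Z-z_0)q^{-1},\qquad p'g'_0=-(Z-z_0)^2q^{-1}g_0,
\]
and $\theta(gv_\varpi)$ is a nonzero constant times $\det q/\det g_0$. The matrix $-(Z-z_0)^2$ is central in the group of $\p$, so it contributes only a character. Thus $\mathsf S_k$ acts on $\phi$ as multiplication by a constant times $\det^{-\kappa}$. Using \eqref{eq:Fourier} and \eqref{eq:rot}, we get
\[
 \iota_q\,\tau^*_{m_1-1,m_2-1}(\ell_1-\kappa,\ell_2-\kappa)=\iota_p\,\tau^*_{m_1,m_2}(\ell_1,\ell_2)
\]
up to a constant, a character and the signs in those two formulas.

Substitute \eqref{eq:iota}, and use \eqref{eq:rot} to replace $\sH_{m_j}(\ell_j)$ by $\pm\sH_{1-m_j}(\kappa-\ell_j)$. This gives \eqref{eq:shift}. For each part of size $n$, the signs from \eqref{eq:Fourier} and \eqref{eq:rot} form a pair $(-1)^{ny(y-1)/2}(-1)^{ny(y+1)/2}=(-1)^{ny}$, with $y$ linear in $(\mu,m_2)$. So their product is a character.

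\textbf{Step 3.} Apply \eqref{eq:shift} $m$ times, backwards if $m<0$. The accumulated factor is elementary. By \eqref{eq:ends},
\begin{equation}\label{eq:last}
 b_m(x;\ell_2)\,\hat\tau_\mu(\lambda)\doteq b'_m(x;x+\ell_2-m\kappa)\,\sH^d_m(x)\,\hat\tau_{s_0\mu}(s_0\lambda).
\end{equation}
We have $b_0=b'_0=1$. Suppose that $m\ne0$ and that the two sides are nonzero. The operators do not depend on $\ell_2$, so
\[
 \partial_{\ell_2}\log b_m(x;\ell_2)=\partial_{\ell_2}\log b'_m(x;x+\ell_2-m\kappa).
\]
The left side does not depend on $\kappa$, and the right side tends to $0$ as $\kappa\to\infty$. So both sides vanish.

In all cases, then, \eqref{eq:last} remains true if the second arguments of $b$ and $b'$ are replaced by a fixed general number. After this replacement $b/b'$ is a cocycle in $x$. It defines the required isomorphism $\sigma_0$.
\end{proof}

\appendix
\section{Identities for real roots}\label{sec:roots}

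\begin{lemma}\label{Lem:roots}
Let $\alpha=r\alpha'$ be rigid, and let $\beta_j,d_j$ be as in \eqref{eq:beta}.

\emph{(a)} The set $\Delta$ consists of exactly one root from each pair $\{\beta_j,-s_{\alpha'}\beta_j\}$. Both roots of the pair have scalar product $d_j$ with $\alpha$.

\emph{(b)} For $e=1,2$ and all $\mu$ with $\mu\cdot\alpha=0$,
\begin{equation}\label{eq:ident}
 \sum_{\beta\in\Delta}(\alpha,\beta)(\mu\cdot\beta)^e=\sum_i\sum_{a<b}n_{ia}(\mu_{ia}-\mu_{ib})^e .
\end{equation}
\end{lemma}

\begin{proof}
Both statements are homogeneous in $r$, so we assume $r=1$. Denote the right side of \eqref{eq:ident} by $S_e(\mu)$.

Each step of the reduction lowers the length of the reflection $s_\alpha$ by $2$. So the palindromic word $s_{v_1}s_{v_2}\cdots s_0\cdots s_{v_2}s_{v_1}$ for $s_\alpha$ is reduced. The positive roots which $s_\alpha$ makes negative are therefore $\alpha$, the $\beta_j$, and the roots $-s_\alpha\beta_j=d_j\alpha-\beta_j$. They are all distinct. Since $\rho\cdot\alpha=0$, part (a) will follow once we know that $\rho\cdot\beta_j\ne0$.

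Reflecting both $\alpha$ and $\mu$ at a vertex $v$ lowers $S_2$ by $(\alpha,\alpha_v)(\mu\cdot\alpha_v)^2$. For a vertex on a leg this is immediate. For $v=0$, put $m=\mu\cdot\alpha_0$. Each difference $y_{ia}=\mu_{ia}-\mu_{ih_i}$ with $a<h_i$ grows by $m$, and $\sum n_{ia}y_{ia}=-Nm$. So $S_2$ changes by $(M-2N)m^2$, as claimed. For the type $\alpha_0$ we have $S_2=0$. Hence
\begin{equation}\label{eq:S2}
 \sum_jd_j(\mu\cdot\beta_j)^2=S_2(\mu).
\end{equation}

For the linear identity we use the Schur property, through Schofield's stability condition \cite{Schofield}. Let $E$ be the generic representation, and let $K$ be a proper nonzero subrepresentation. Then $\operatorname{Hom}(K,E)\ne0$, $\operatorname{Ext}^1(K,E)=0$ and $\operatorname{Hom}(E,K)=0$. In terms of the Euler form,
\[
 2\rho\cdot\dim K=\langle E,K\rangle-\langle K,E\rangle<0 .
\]
So $E$ is $\mu$-stable for every real $\mu\in\alpha^\perp$ close to $\rho$. Take such a $\mu$ in general position.

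Regard $E$ as a module over the preprojective algebra, with the reversed arrows acting by zero. Grade it so that all arrows have degree $1$: put $E_0$ in degree $0$ and $E_{ia}$ in degree $a-h_i$. Then
\[
 \Phi:=\sum_v(\mu\cdot\alpha_v)\operatorname{tr}(\deg|_{E_v})=-S_1(\mu).
\]

We recall the reflection functor at a vertex $v$ \cite{Maffei,Nakajima}. Let $u$ run over the neighbours of $v$. If $\mu\cdot\alpha_v>0$, the map $E_v\to\bigoplus E_u$ is injective, and $E_v$ is replaced by its cokernel. If $\mu\cdot\alpha_v<0$, the map $\bigoplus E_u\to E_v$ is surjective, and $E_v$ is replaced by its kernel. The result is an $s_v\mu$-stable module of dimension $s_v\alpha$.

In these two cases the new graded dimension at $v$ is
\[
 y^{\pm1}\sum_u\dim_yE_u-y^{\pm2}\dim_yE_v .
\]
Differentiating at $y=1$, we see that $\Phi$ grows by $(\alpha,\alpha_v)\,|\mu\cdot\alpha_v|$. At the end of the reduction, the module is concentrated at the vertex $0$ and $\mu\cdot\alpha_0=0$, so $\Phi=0$. Therefore
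\[
 \sum_jd_j\,|\mu\cdot\beta_j|=S_1(\mu)\qquad\text{for }\mu\text{ near }\rho .
\]

The right side is linear, the $d_j$ are positive, and no $\beta_j$ is proportional to $\alpha$. Hence $\rho\cdot\beta_j\ne0$ for all $j$, which proves (a). The last identity is now \eqref{eq:ident} for $e=1$, first near $\rho$ and then everywhere by linearity. The case $e=2$ is \eqref{eq:S2}.
\end{proof}

\addcontentsline{toc}{section}{\refname}
\end{document}
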